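\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\Otwo}{\mathcal{O}_2}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}[proposition]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[Finite operators and derivation ranges under similarity]{Finite operators and the distance from the identity to a derivation range under similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an operator $T$ on a separable infinite-dimensional Hilbert space, let $d(T)$ be the distance from the identity to the space of commutators $TX-XT$. The operators with $d(T)=1$ are the finite operators of Williams, and Anderson showed that $d(T)$ can vanish. We determine the sets of values that $d$ can take on a similarity orbit: they are $\{0\}$, $\{1\}$, $(0,1]$, and the open intervals $(0,t)$ with $0<t\leq 1$. Each of the open intervals comes from a quasinilpotent operator. In particular, an operator with $d(T)>0$ need not be similar to a finite operator, nor even to operators for which $d$ is close to $1$. We also prove a maximum principle for $d$ in arbitrary unital $C^*$-algebras, and show that if $T$ is not quadratic modulo the compact operators, then every operator is a commutator $TX-XT$ plus a nilpotent.
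\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a unital $C^*$-algebra and let $\GL(A)$ be its group of invertible elements. For $a\in A$, let $\delta_a\colon A\to A$ be the inner derivation $\delta_a(x)=ax-xa$, and put
\[
d(a):=\dist(1,\delta_a(A))=\inf_{x\in A}\|1-(ax-xa)\|\in[0,1].
\]
The element $a$ is called \emph{finite} if $d(a)=1$. The main case of interest is $A=\BH$, where $H$ always denotes a separable infinite-dimensional complex Hilbert space.

Finite operators were introduced by Williams \cite{W70}, who showed that $T$ is finite precisely when some state on $\BH$ vanishes on the range of $\delta_T$. Equivalently, $C^*(1,T)$ has an amenable trace, or $T$ has a F\o lner sequence of finite rank projections (see \cite[Section~2]{LY}). Normal operators and compact operators are finite. At the other extreme, although the identity is never a commutator, Anderson \cite{And} constructed an operator with $d(T)=0$. Open questions about derivation ranges and finite operators were collected by Williams \cite{W81} and Herrero \cite{Her}. The problem of describing \emph{Anderson's class} $\{T: d(T)=0\}$ is still recorded as open in \cite[Problem~III]{MBS}.

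Anderson's class is invariant under similarity, whereas the class of finite operators is not. Answering a question of Williams, Fialkow and Herrero \cite{FH} proved that all operators similar to $T$ are finite if and only if $T$ is \emph{essentially quadratic}, that is, its image in the Calkin algebra satisfies a quadratic equation. This leaves two questions. First, an operator similar to a finite one lies outside Anderson's class. Does every operator outside Anderson's class arise in this way? A positive answer would describe that class by the absence of amenable traces along the similarity orbit. Second, how does $d$ vary along a similarity orbit? It is asked in \cite[Problem~II]{MBS} whether a value $d(T)\in(0,1)$ is preserved by similarity. The theorem of Fialkow and Herrero shows that it need not be, but does not say which values occur.

We answer both questions by studying the set
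\[
\Delta(a):=\{d(gag^{-1}): g\in\GL(A)\}.
\]
Our main result, Theorem \ref{thm:classification}, says that the sets $\Delta(T)$, for $T\in\BH$, are exactly
\[
\{0\},\qquad \{1\},\qquad (0,1],\qquad (0,t)\quad(0<t\leq 1).
\]
To our knowledge, no operator of the last kind was previously known. Such an operator lies outside Anderson's class and is not similar to a finite operator, so the first question has a negative answer. The case $t=1$ shows that no lower bound $d(T)\geq 1-\epsilon$ forces similarity to a finite operator. The case $t<1$ shows that the answer stays negative if one only asks for similarity to operators that are nearly finite. We do not obtain a different description of Anderson's class.

The classification has three parts. In any unital $C^*$-algebra, a local maximum of the function $g\mapsto d(gag^{-1})$ has value $0$ or $1$ (Theorem \ref{thm:max}). If $A$ contains the Cuntz algebra $\Otwo$ unitally, then every $t\in(0,1]$ is the unattained supremum of $\Delta(a)$ for some quasinilpotent $a$ (Theorem \ref{thm:sup}). Besides $\BH$, this covers the Calkin algebra and all properly infinite von Neumann algebras. Finally, if $T\in\BH$ is not essentially quadratic, then every operator has the form $TX-XT+N$ with $N^5=0$ (Theorem \ref{thm:inf}). This gives $\inf\Delta(T)=0$, where the theorem of Fialkow and Herrero gives $\inf\Delta(T)<1$.

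We work throughout with the functionals that annihilate $\delta_a(A)$, as Williams did with states. The elements in Theorem \ref{thm:sup} are limits of nilpotent weighted shifts, in the pattern of Kakutani's example (see \cite{Hal82}), and they are built by successive conjugations in the manner of Anosov and Katok \cite{AK}. We also use a dual form of the doubling argument that writes operators as sums of two commutators \cite{Hal54}, the classical encoding of two operators by five subspaces \cite{Bre}, and Voiculescu's theorem \cite{Voi}.

\section{Preliminaries}\label{sec:prel}

Throughout, $A$ is a unital $C^*$-algebra. For $g\in\GL(A)$ we write $\kappa(g):=\|g\|\|g^{-1}\|$. The dual space $A^*$ is an $A$-bimodule under
\[
(xfy)(z):=f(yzx)\qquad(x,y,z\in A,\ f\in A^*),
\]
and $\|xfy\|\leq\|x\|\|f\|\|y\|$. If $x_1,\ldots,x_n$ are partial isometries with mutually orthogonal ranges, then
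\begin{equation}\label{eq:pinch}
\sum_{i=1}^n\|x_i^*fx_i\|\leq\|f\|,
\end{equation}
because $\sum_i x_iz_ix_i^*$ is a contraction whenever all the $z_i$ are.

We call $f\in A^*$ \emph{$a$-central} if $af=fa$, that is, if $f$ vanishes on $\delta_a(A)$. By the Hahn--Banach theorem,
\begin{equation}\label{eq:HB}
d(a)=\max\{|f(1)|: f\text{ is $a$-central},\ \|f\|\leq1\}.
\end{equation}
In particular, $a$ is finite if and only if there is an $a$-central state. The map $f\mapsto gfg^{-1}$ takes the $a$-central functionals onto the $gag^{-1}$-central ones and preserves the value at $1$. Hence
\[
\kappa(g)^{-1}d(a)\leq d(gag^{-1})\leq\kappa(g)d(a).
\]
It follows that $g\mapsto d(gag^{-1})$ is continuous on $\GL(A)$ and takes the same value at $g$ and $|g|$. Since the positive invertible elements form a convex set,
\begin{equation}\label{eq:interval}
\text{$\Delta(a)$ is either $\{0\}$ or a subinterval of $(0,1]$.}
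\end{equation}

For $K\geq1$ and $f\in A^*$, define
\[
\nu_K(f):=\inf\{\|gfg^{-1}\|: g\in\GL(A),\ \kappa(g)\leq K\}.
\]
If $\beta>0$ and $\nu_K(f)\geq\beta|f(1)|$ for all $a$-central $f$, then \eqref{eq:HB} gives $d(gag^{-1})\leq1/\beta$ whenever $\kappa(g)\leq K$.

\begin{lemma}\label{lem:nu}
Let $K\geq1$, $f,f'\in A^*$ and $h\in\GL(A)$.
\begin{itemize}
\item[(i)] $\nu_K(f)\geq|f(1)|$ and $\nu_K(f)\geq\|f\|/K$.
\item[(ii)] $|\nu_K(f)-\nu_K(f')|\leq K\|f-f'\|$.
\item[(iii)] $\nu_K(hfh^{-1})\geq\nu_{K\kappa(h)}(f)$, with equality if $h$ is unitary.
\item[(iv)] If $p_1,\ldots,p_n$ are projections with sum $1$, and $p_ifp_j=0$ for $i>j$, then
\[
\nu_K(f)\geq\sum_{i=1}^n\nu_K(p_ifp_i).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i)--(iii) are immediate from the definition.

(iv) Call $x\in A$ triangular if $p_ixp_j=0$ for $i>j$. Every positive invertible $c\in A$ has a Cholesky factorization $c=k^*k$, with $k$ and $k^{-1}$ triangular. Indeed, put $c_1=p_1cp_1$ and $l=1+c_1^{-1}p_1c(1-p_1)$, where the inverse is taken in $p_1Ap_1$. Then $c=l^*(c_1+c')l$ with $c'$ positive and invertible in $(1-p_1)A(1-p_1)$, and we can proceed by induction on $n$.

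Let $\kappa(g)\leq K$ and factor $g^*g=k^*k$ in this way. Then $gk^{-1}$ is unitary, so $\kappa(k)\leq K$ and $\|gfg^{-1}\|=\|kfk^{-1}\|$. The element $k_i=p_ikp_i+\|k\|(1-p_i)$ has inverse $p_ik^{-1}p_i+\|k\|^{-1}(1-p_i)$, so $\kappa(k_i)\leq K$. By triangularity,
\[
p_i(kfk^{-1})p_i=k_i(p_ifp_i)k_i^{-1}.
\]
Now \eqref{eq:pinch} gives $\|gfg^{-1}\|\geq\sum_i\nu_K(p_ifp_i)$.
\end{proof}

By a \emph{matrix subalgebra} of $A$ we mean a $C^*$-subalgebra that contains the unit of $A$ and is isomorphic to some $M_n(\C)$.

\begin{lemma}\label{lem:stable}
Let $c\in A$ be similar to an element of a matrix subalgebra. Let $K\geq1$ and $\beta>\beta'>0$, and suppose that $\nu_K(f)\geq\beta|f(1)|$ for all $c$-central $f$. Then there is $\eta>0$ such that $d(gag^{-1})\leq1/\beta'$ whenever $\|a-c\|\leq\eta$ and $\kappa(g)\leq K$.
\end{lemma}

\begin{proof}
Write $c=hbh^{-1}$ with $b$ in a matrix subalgebra $M$. The operator $D\colon f\mapsto bf-fb$ on $A^*$ lies in a homomorphic image of the matrix algebra $M\otimes M^{\mathrm{op}}$. Hence $DED=D$ for some bounded operator $E$ on $A^*$, and $f-EDf$ is $b$-central for every $f$. Conjugating by $h$, we find a constant $L$ such that every $f$ is within $L\|cf-fc\|$ of a $c$-central functional.

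Suppose that $\|a-c\|\leq\eta$ and that $f$ is $a$-central. Then there is a $c$-central $f'$ with $\|f-f'\|\leq2\eta L\|f\|\leq2\eta LK\nu_K(f)$. Therefore
\[
\beta|f(1)|\leq\nu_K(f')+\beta\|f-f'\|\leq\big(1+2\eta LK(K+\beta)\big)\nu_K(f).
\]
For small $\eta$, this gives $\nu_K(f)\geq\beta'|f(1)|$ for all $a$-central $f$.
\end{proof}

A \emph{weighted shift} in a matrix subalgebra with matrix units $(e_{ij})_{i,j=1}^n$ is an element $\sum_{i=1}^{n-1}\gamma_ie_{i,i+1}$ with all $\gamma_i>0$.

\begin{lemma}\label{lem:shift}
Let $b$ be a weighted shift, let $f$ be $b$-central, and put $w=e_{11}fe_{11}$. Then $e_{ii}fe_{jj}=0$ for $i>j$, and $e_{ii}fe_{ii}=e_{i1}we_{1i}$ for all $i$. In particular, $f(1)=nw(1)$.
\end{lemma}

\begin{proof}
Put $f^{i,j}=e_{1i}fe_{j1}$. For $i<n$, multiplying $bf=fb$ by $e_{1i}$ on the left and by $e_{j1}$ on the right gives
\[
f^{i+1,1}=0,\qquad \gamma_if^{i+1,j}=\gamma_{j-1}f^{i,j-1}\quad(j>1).
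\]
By induction on $j$, we have $f^{i,j}=0$ for $i>j$. Taking $j=i+1$ shows that $f^{i,i}=w$ for all $i$.
\end{proof}

Several proofs below establish an estimate by a chain of approximate identities. Given a seminorm $\theta$ on $A^*$ and functionals $f',f''$ depending linearly on $f$, we write $f'\approx f''$ if $\|f'-f''\|\leq C\theta(f)$ for a constant $C$ independent of $f$. This relation is transitive, and it is preserved by sums and by multiplication by fixed elements of $A$. The seminorm $\theta$ will be specified each time.

\section{The supremum of $\Delta(a)$}

We begin with a maximum principle, which decides when the supremum is attained.

\begin{theorem}\label{thm:max}
For $a\in A$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $a$ is finite.
\item[(ii)] $d(a)>0$, and $d(gag^{-1})\leq d(a)$ for all $g$ in some neighbourhood of $1$.
\end{itemize}
Consequently, $a$ is similar to a finite element if and only if $\Delta(a)$ has a non-zero maximum.
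\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii). This holds because $d\leq1$.

(ii) $\Longrightarrow$ (i). Choose an $a$-central $f$ with $\|f\|=1$ and $|f(1)|=d(a)$. By (ii) and \eqref{eq:HB}, $\|gfg^{-1}\|\geq1$ for all $g$ near $1$. Regard $f$ as a normal functional on $A^{**}$ and take its polar decomposition \cite[Theorem~III.4.2]{Tak}. Thus $f(z)=\omega(zu)$, where $\omega$ is a normal state and $u\in A^{**}$ is a partial isometry such that $u^*u$ is the support of $\omega$. We shall show that $\omega$ is $a$-central.

Let $h\in A$ be selfadjoint. For small real $r$, the Cauchy--Schwarz inequality gives
\[
1\leq\|e^{rh}fe^{-rh}\|^2\leq\omega(e^{-2rh})\,\omega(u^*e^{2rh}u)=1+2r\big(\omega(u^*hu)-\omega(h)\big)+O(r^2).
\]
Hence $\omega(u^*hu)=\omega(h)$. By linearity and normality,
\begin{equation}\label{eq:uinv}
\omega(u^*zu)=\omega(z)\qquad(z\in A^{**}).
\end{equation}

The rest of the argument is a version of Fuglede's theorem. Since $f$ is $a$-central,
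\begin{equation}\label{eq:cent}
\omega(zau)=\omega(azu)\qquad(z\in A^{**}).
\end{equation}
Put $b=u^*au$. Taking $z=a^*u^*$ and $z=u^*a^*$ in \eqref{eq:cent}, and using \eqref{eq:uinv}, we obtain
\[
\omega(a^*b)=\omega(aa^*),\qquad\omega(ab^*)=\omega(a^*a).
\]
Also, \eqref{eq:uinv} gives $\omega(b^*b)\leq\omega(a^*a)$ and $\omega(bb^*)\leq\omega(aa^*)$. Therefore
\begin{align*}
\omega\big((a-b)^*(a-b)\big)&\leq2\omega(a^*a)-2\omega(aa^*),\\
\omega\big((a-b)(a-b)^*\big)&\leq2\omega(aa^*)-2\omega(a^*a).
\end{align*}
Adding these inequalities, we see that both left hand sides vanish. So, by Cauchy--Schwarz and \eqref{eq:cent},
\[
\omega(za)=\omega(zu^*au)=\omega(azu^*u)=\omega(az)\qquad(z\in A).
\]
Thus $a$ is finite.

The last assertion follows by applying the equivalence to the elements similar to $a$.
\end{proof}

The first question of the introduction therefore asks whether the supremum of $\Delta(a)$ is always attained. The next theorem shows that it is not, and that an unattained supremum can have any value.

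\begin{theorem}\label{thm:sup}
Suppose that $A$ contains a unital copy of $\Otwo$, and let $0<t\leq1$. Then there is a quasinilpotent $a\in A$ such that
\[
d(gag^{-1})<t\ \text{ for all }g\in\GL(A),\qquad\text{and}\qquad\sup\Delta(a)=t.
\]
\end{theorem}

The proof needs some notation and two lemmas. The tensor product of $\Otwo$ with any simple separable unital nuclear $C^*$-algebra is isomorphic to $\Otwo$ \cite[Theorem~3.8]{KP}. Hence $A$ contains commuting unital $C^*$-subalgebras
\[
F\cong\Otwo,\qquad B\cong M_2(\C)\otimes M_2(\C)\otimes\cdots.
\]
(For $A=\BH$ this is clear from $H\cong H\otimes H$.) Fix isometries $v_1,\ldots,v_4\in F$ with $\sum_iv_iv_i^*=1$. For $f\in A^*$ write $f_{ij}=v_i^*fv_j$, so that $f=\sum_{i,j}v_if_{ij}v_j^*$.

Put $s=(1-t)/(1+t)\in[0,1)$, so that $t=(1-s)/(1+s)$, and define
\[
\Phi(w):=v_1wv_1^*-s\,v_2wv_2^*\qquad(w\in A^*).
\]
Then $\Phi(w)(1)=(1-s)w(1)$ and $\|\Phi(w)\|\leq(1+s)\|w\|$. By Lemma \ref{lem:nu} (iv) and (i), applied with the projections $v_iv_i^*$,
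\begin{equation}\label{eq:Phi}
\nu_K(\Phi(w))\geq(1+s)|w(1)|=t^{-1}|\Phi(w)(1)|\qquad(K\geq1).
\end{equation}

We now construct similarities that enlarge the functionals $\Phi(w)$ by a factor of order at most $\lambda$, and that together enlarge all other directions by a factor of order $\lambda^2$. Let $(x_j,y_j)$, $j=1,\ldots,16$, enumerate the following pairs of isometries in $F$:
\begin{itemize}
\item[(a)] the twelve pairs $(v_i,v_k)$ with $i\neq k$;
\item[(b)] the three pairs $\big((v_3+v_4z)/\sqrt2,\ (v_3-v_4z)/\sqrt2\big)$ with $z\in\{1,v_1,v_2\}$;
\item[(c)] the pair $\big((v_1+v_2+v_3)/\sqrt3,\ (sv_1+v_2-(1+s)v_3)/\sqrt{s^2+1+(1+s)^2}\big)$.
\end{itemize}
In each case, direct multiplication shows that
\begin{equation}\label{eq:pairs}
x_j^*y_j=0,\qquad x_j^*\Phi(w)y_j=0\quad(w\in A^*).
\end{equation}
Put $P_j=x_jx_j^*$ and $Q_j=y_jy_j^*$. For $\lambda\geq1$, define
\[
g_{j,\lambda}:=\lambda P_j+(1-P_j-Q_j)+\lambda^{-1}Q_j,\qquad
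\Sigma_\lambda(f):=\sum_{j=1}^{16}\|g_{j,\lambda}fg_{j,\lambda}^{-1}\|.
\]

\begin{lemma}\label{lem:test}
There is a constant $C$ such that, for all $\lambda\geq1$ and $f,w\in A^*$,
\begin{itemize}
\item[(i)] $\|g_{j,\lambda}\Phi(w)g_{j,\lambda}^{-1}\|\leq C\lambda\|w\|$ for $j=1,\ldots,16$;
\item[(ii)] $\|f-\Phi(f_{11})\|\leq C\lambda^{-2}\Sigma_\lambda(f)$;
\item[(iii)] $\|f\|\leq C\lambda^{-1}\Sigma_\lambda(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Split $\Phi(w)$ into nine blocks using the projections $P_j$, $1-P_j-Q_j$ and $Q_j$. Conjugation by $g_{j,\lambda}$ multiplies $P_j\Phi(w)Q_j$ by $\lambda^2$, and each other block by a positive scalar at most $\lambda$. The block $P_j\Phi(w)Q_j$ vanishes by \eqref{eq:pairs}.

(ii) Let $\approx$ refer to $\theta(f)=\sum_j\|x_j^*fy_j\|$. Since $x_j^*(g_{j,\lambda}fg_{j,\lambda}^{-1})y_j=\lambda^2x_j^*fy_j$, we have $\theta(f)\leq\lambda^{-2}\Sigma_\lambda(f)$. So it suffices to show that $f\approx\Phi(f_{11})$.

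The pairs (a) give $f_{ik}\approx0$ for $i\neq k$. The pairs (b) then give a constant $C_1$ such that
\[
\|f_{33}-z^*f_{44}z\|\leq C_1\theta(f)\qquad(z=1,v_1,v_2).
\]
By \eqref{eq:pinch},
\[
2\|f_{33}\|\leq\|f_{44}\|+2C_1\theta(f)\leq\|f_{33}\|+3C_1\theta(f).
\]
Hence $f_{33}\approx0$ and $f_{44}\approx0$. Finally, the pair (c) gives $sf_{11}+f_{22}\approx0$. Thus $f\approx\Phi(f_{11})$.

(iii) Let $j$ be the index of the pair (c), and put $g=g_{j,\lambda}$ and $y=v_1-v_3$. Since $P_jy=0$, we have $\|gy\|\leq\|y\|=\sqrt2$. Hence
\[
\lambda\|x_j^*fy\|=\|x_j^*(gfg^{-1})(gy)\|\leq\sqrt2\,\Sigma_\lambda(f).
\]
By the proof of (ii), $\sqrt3\,x_j^*fy\approx f_{11}$. So $\|f_{11}\|$ is at most a constant multiple of $\lambda^{-1}\Sigma_\lambda(f)$. Together with (ii), this proves (iii).
\end{proof}

We use these sixteen similarities among $m$ similarities in all, the others being trivial, where $m$ is much larger than $\lambda$ but much smaller than $\lambda^2$.

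\begin{lemma}\label{lem:step}
Let $K\geq1$ and $\epsilon>0$. There are a power of two $m\geq2$ and invertible elements $g_1,\ldots,g_m\in F$ such that
\begin{itemize}
\item[(i)] $\sum_{j=1}^m\|g_j\Phi(w_j)g_j^{-1}-\Phi(w_j)\|\leq\epsilon$ whenever $w_1,\ldots,w_m\in A^*$ have norm at most $1/m$;
\item[(ii)] $\sum_{j=1}^m\nu_K(g_jfg_j^{-1})\geq(m+1)t^{-1}|f(1)|$ for all $f\in A^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\lambda=4^l$ and $m=8^l$, with $l\geq2$ to be chosen. Put $g_j=g_{j,\lambda}$ for $j\leq16$ and $g_j=1$ for $j>16$. By Lemma \ref{lem:test} (i), the sum in (i) is at most $16(C\lambda+2)/m$, which tends to $0$ as $l\to\infty$.

For (ii), Lemma \ref{lem:nu} (ii), \eqref{eq:Phi} and Lemma \ref{lem:test} (ii) give
\[
\nu_K(f)\geq t^{-1}|f(1)|-(K+t^{-1})C\lambda^{-2}\Sigma_\lambda(f).
\]
We use this for the terms with $j>16$, and Lemma \ref{lem:nu} (i) for the other terms. Since $m\lambda^{-2}=2^{-l}$, we get
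\[
\sum_{j=1}^m\nu_K(g_jfg_j^{-1})\geq(m-16)t^{-1}|f(1)|+\big(K^{-1}-2^{-l}C(K+t^{-1})\big)\Sigma_\lambda(f).
\]
For large $l$, the coefficient of $\Sigma_\lambda(f)$ is at least $1/(2K)$, and $\lambda\geq34KC/t$. By Lemma \ref{lem:test} (iii), $\Sigma_\lambda(f)\geq\lambda|f(1)|/C$. So the last term is at least $17t^{-1}|f(1)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
Average any state of $A$ over the unitary group of the first $k$ tensor factors of $B$, and take a weak$^*$ cluster point as $k\to\infty$. This gives a state $\phi$ of $A$ with $x\phi=\phi x$ for all $x\in B$. Put $f_0=(1-s)^{-1}\Phi(\phi)$. Since $B$ commutes with $F$,
\[
f_0(1)=1,\qquad\|f_0\|\leq t^{-1},\qquad xf_0=f_0x\quad(x\in B).
\]

We construct inductively matrix subalgebras $B_k\cong M_{n_k}(\C)$, each the product of finitely many initial tensor factors of $B$, together with weighted shifts $b_k\in B_k$, elements $h_k\in\GL(A)$ and numbers $\eta_k>0$. We write
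\[
a_k=h_kb_kh_k^{-1},\qquad f_k=h_kf_0h_k^{-1}.
\]
Start with $B_0=\C1$, $b_0=0$, $h_0=1$ and $\eta_0=1$. For $k\geq1$ we require the following:
\begin{itemize}
\item[(1)] $\|a_k-a_{k-1}\|\leq\eta_{k-1}/2$ and $\eta_k\leq\eta_{k-1}/2$;
\item[(2)] $\|h_i^{-1}(f_k-f_{k-1})h_i\|\leq2^{-k}$ for $0\leq i<k$;
\item[(3)] if $\|a-a_k\|\leq\eta_k$, then $\|a^{n_k}\|\leq k^{-n_k}$, and $d(gag^{-1})<t$ whenever $\kappa(g)\leq k$.
\end{itemize}

Suppose that stage $k-1$ is complete. Put $n=n_{k-1}$ and $h=h_{k-1}$, and let $(e_{ii'})$ be the matrix units of $B_{k-1}$ with respect to which $b_{k-1}$ is a weighted shift. Apply Lemma \ref{lem:step} with
\[
K=k\,\kappa(h),\qquad\epsilon=\frac{2^{-k}(1-s)}{\max_{i<k}\kappa(h_i^{-1}h)},
\]
to obtain $m$ and $g_1,\ldots,g_m$. Let $(r_{jj'})_{j,j'=1}^m$ be matrix units for the product of the next $\log_2m$ tensor factors of $B$. Let $B_k$ be the algebra with matrix units $e_{ii'}r_{jj'}$, where the pair $(i,j)$ is given the index $i+n(j-1)$. Thus $n_k=nm$. Define
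\[
G=\sum_{j=1}^mg_jr_{jj},\qquad h_k=hG,\qquad b_k=b_{k-1}+\gamma\,e_{n1}\sum_{j=1}^{m-1}r_{j,j+1},
\]
where $\gamma>0$. Then $b_k$ is a weighted shift in $B_k$. The element $G$ is invertible, and commutes with $B_{k-1}$ and with each $r_{jj}$. In particular, $h_kb_{k-1}h_k^{-1}=a_{k-1}$. So we can fix $\gamma$ small enough that $\|a_k-a_{k-1}\|\leq\eta_{k-1}/2$.

To check (2), put $w_j=r_{jj}\phi r_{jj}$. This is a positive functional of norm $\phi(r_{jj})=1/m$. Since $r_{jj}\phi r_{j'j'}=0$ for $j\neq j'$,
\[
Gf_0G^{-1}-f_0=(1-s)^{-1}\sum_{j=1}^m\big(g_j\Phi(w_j)g_j^{-1}-\Phi(w_j)\big).
\]
The functional in (2) is the conjugate of this one by $h_i^{-1}h$. So (2) follows from Lemma \ref{lem:step} (i) and the choice of $\epsilon$.

For (3), note that every $a_k$-central functional has the form $h_kfh_k^{-1}$ with $f$ a $b_k$-central functional. Let $w=(e_{11}r_{11})f(e_{11}r_{11})$. As $G$ commutes with the diagonal matrix units of $B_k$, Lemma \ref{lem:shift} shows that $GfG^{-1}$ is triangular with respect to them. Its diagonal block at $(i,j)$ is $g_j(uwu^*)g_j^{-1}$ for a permutation unitary $u\in B_k$, and $u$ commutes with $g_j$. Using Lemma \ref{lem:nu} (iii) and (iv), and then Lemma \ref{lem:step} (ii), we obtain
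\begin{align*}
\nu_k(h_kfh_k^{-1})\geq\nu_K(GfG^{-1})&\geq n\sum_{j=1}^m\nu_K(g_jwg_j^{-1})\\
&\geq n(m+1)t^{-1}|w(1)|=\Big(1+\frac1m\Big)t^{-1}|f(1)|.
\end{align*}
Apply Lemma \ref{lem:stable} to $c=a_k$, with $\beta=(1+1/m)t^{-1}$ and any $\beta'\in(t^{-1},\beta)$. Since also $a_k^{n_k}=0$, conditions (1) and (3) hold for all sufficiently small $\eta_k$. This completes the induction.

By (1), the sequence $(a_k)$ converges to an element $a$ with $\|a-a_k\|\leq\eta_k$ for all $k$. By (3), $a$ is quasinilpotent and $d(gag^{-1})<t$ for every $g\in\GL(A)$.

By (2) with $i=0$, the sequence $(f_k)$ converges in norm to a functional $f$. Each $f_k$ is $a_k$-central and $f_k(1)=1$, so $f$ is $a$-central and $f(1)=1$. Since $h_i^{-1}f_ih_i=f_0$, condition (2) also gives $\|h_i^{-1}fh_i\|\leq t^{-1}+2^{-i}$. By \eqref{eq:HB},
\[
d(h_i^{-1}ah_i)\geq(t^{-1}+2^{-i})^{-1}\qquad(i\geq0).
\]
Hence $\sup\Delta(a)=t$.
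\end{proof}

\begin{corollary}\label{cor:notsimilar}
For every $\epsilon>0$ there is a quasinilpotent $T\in\BH$ such that
\[
\|1-(TX-XT)\|\geq1-\epsilon\qquad(X\in\BH),
\]
but $T$ is not similar to a finite operator.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:sup} with $t=1$, and take a suitable operator in the resulting similarity orbit.
\end{proof}

\begin{remark}
For $T$ as in Corollary \ref{cor:notsimilar}, the algebra $\BH$ carries a $T$-central functional with value $1$ at the identity and with norm close to $1$. Nevertheless, for no invertible $S$ does $C^*(1,STS^{-1})$ have an amenable trace, and no operator similar to $T$ has a F\o lner sequence.
\end{remark}

If $A$ has a tracial state, then all its elements are finite, so Theorem \ref{thm:sup} needs some infiniteness assumption. Our proof uses matrix subalgebras, and leaves the following case open.

\begin{problem}
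Does Theorem \ref{thm:sup} hold in every properly infinite unital $C^*$-algebra, for example in $\mathcal{O}_\infty$?
\end{problem}

\section{The set $\Delta(T)$}

We now turn to the lower end of the interval $\Delta(T)$, for $T\in\BH$. The equivalence of (i) and (iv) in the next theorem is the theorem of Fialkow and Herrero \cite{FH}.

\begin{theorem}\label{thm:inf}
For $T\in\BH$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $T$ is not essentially quadratic.
\item[(ii)] Every operator on $H$ has the form $TX-XT+N$, with $X,N\in\BH$ and $N^5=0$.
\item[(iii)] $\inf\Delta(T)=0$.
\item[(iv)] $\Delta(T)\neq\{1\}$.
\end{itemize}
\end{theorem}

The main work is in the implication (i) $\Longrightarrow$ (ii), which we split into three lemmas. The first two concern a $C^*$-algebra $A$ that contains a unital copy of $\Otwo$.

\begin{lemma}\label{lem:five}
There are an element $u\in A$, a projection $p\in A$ and a constant $C$ such that
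\[
\|w\|\leq C\big(\|uw-wu\|+\|(1-p)wp\|\big)\qquad(w\in A^*).
\]
\end{lemma}

\begin{proof}
Choose isometries $z_1,\ldots,z_5\in A$ with $\sum_jz_jz_j^*=1$, and put $u=\sum_jj\,z_jz_j^*$. With $c_3=1$, $c_4=z_1$ and $c_5=z_2$, define
\[
x=z_1+\sum_{j=3}^5z_j,\qquad y=z_2+\sum_{j=3}^5z_jc_j,\qquad\ell_j=z_j^*-z_1^*-c_jz_2^*\quad(j=3,4,5).
\]
Then $\ell_jx=\ell_jy=0$. The element $e=xz_1^*+yz_2^*$ is an idempotent with $ex=x$ and $ey=y$. Let $p\in A$ be its range projection, so that $pe=e$ and $ep=p$. Then $px=x$, $py=y$ and $\ell_jp=0$.

Let $\approx$ refer to $\theta(w)=\|uw-wu\|+\|(1-p)wp\|$, and write $w_{ij}=z_i^*wz_j$. From $z_i^*(uw-wu)z_j=(i-j)w_{ij}$ we get $w_{ij}\approx0$ for $i\neq j$. Moreover, $\ell_jwx\approx0$ and $\ell_jwy\approx0$. These relations become
\[
w_{jj}\approx w_{11},\qquad w_{jj}c_j\approx c_jw_{22}\qquad(j=3,4,5).
\]
Since $c_3=1$, we have $w_{jj}\approx w_{11}$ for all $j$. The cases $j=4,5$ then give $z_i^*w_{11}z_i\approx w_{11}$ for $i=1,2$. By \eqref{eq:pinch}, $2\|w_{11}\|\leq\|w_{11}\|+C_1\theta(w)$ for some constant $C_1$. Hence $w_{11}\approx0$, and so $w\approx0$.
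\end{proof}

\begin{lemma}\label{lem:flag}
Let $a\in A$, and suppose that there are isometries $v_1,\ldots,v_4\in A$ such that
\begin{equation}\label{eq:chain}
\sum_{i=1}^4v_iv_i^*=1,\qquad av_1=v_2,\qquad av_2=v_3.
\end{equation}
Then there are projections $p_1\leq p_2\leq p_3\leq p_4$ in $A$ such that
\[
A=\delta_a(A)+\sum_{i=1}^4p_iA(1-p_i).
\]
\end{lemma}

\begin{proof}
Take $u$ and $p$ from Lemma \ref{lem:five}, and fix $\epsilon>0$ with $\epsilon\|a\|<1$. Put
\[
v=v_2+\epsilon v_4,\qquad\ell=uv_2^*-v_3^*-\epsilon^{-1}uv_4^*.
\]
Then $\ell\ell^*\geq1$, and $\ell v_1=\ell v=\ell(v_2+v_3u)=0$. Define the projections
\[
p_1=v_1pv_1^*,\qquad p_2=v_1v_1^*,\qquad p_3=p_2+\frac{vv^*}{1+\epsilon^2},\qquad p_4=1-\ell^*(\ell\ell^*)^{-1}\ell.
\]
They form an increasing chain. Also, $\ell p_4=0$ and $p_4(v_2+v_3u)=v_2+v_3u$.

Consider the map $A^5\to A$ given by
\[
(x,y_1,\ldots,y_4)\mapsto\delta_a(x)+\sum_{i=1}^4p_iy_i(1-p_i).
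\]
It is surjective provided that its adjoint is bounded below. So it suffices to prove that $f\approx0$ with respect to
\[
\theta(f)=\|af-fa\|+\sum_{i=1}^4\|(1-p_i)fp_i\|.
\]

Put $w=v_1^*fv_1$. The projection $p_2$ gives $fv_1\approx v_1w$. By \eqref{eq:chain},
\[
fv_2=fav_1\approx afv_1\approx v_2w,\qquad fv_3=fav_2\approx afv_2\approx v_3w.
\]
The projection $p_1$ gives $(1-p)wp\approx0$. The projection $p_4$ gives
\[
0\approx\ell f(v_2+v_3u)\approx\ell(v_2w+v_3wu)=uw-wu.
\]
By Lemma \ref{lem:five}, $w\approx0$. Hence $fv_i\approx0$ for $i=1,2,3$, and so $f\approx\xi v_4^*$, where $\xi=fv_4$.

The projection $p_3$ gives $\epsilon\xi\approx fv\approx p_3fv$. Thus $\xi\approx v_1\xi_1+v\xi_2$, where
\[
\xi_1=\epsilon^{-1}v_1^*fv,\qquad\xi_2=\epsilon^{-1}(1+\epsilon^2)^{-1}v^*fv.
\]
With $\alpha=v_4^*av_4$, we have $a\xi\approx fav_4\approx\xi\alpha$. In terms of $\xi_1$ and $\xi_2$, this reads
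\[
v_2\xi_1+(v_3+\epsilon av_4)\xi_2\approx v_1\xi_1\alpha+v\xi_2\alpha.
\]
Multiplying on the left by $v_3^*$ gives $(1+\epsilon v_3^*av_4)\xi_2\approx0$. Since $\epsilon\|a\|<1$, it follows that $\xi_2\approx0$. Multiplying on the left by $v_2^*$ now gives $\xi_1\approx0$. Hence $\xi\approx0$ and $f\approx0$.
\end{proof}

\begin{lemma}\label{lem:chain}
If $T\in\BH$ is not essentially quadratic, then $T$ is similar to an operator $a$ satisfying \eqref{eq:chain} for some isometries $v_1,\ldots,v_4\in\BH$.
\end{lemma}

\begin{proof}
Let $\pi$ be the quotient map onto the Calkin algebra. The separable $C^*$-algebra $C^*(1,\pi(T))$ has a faithful state. Let $(\rho,L,\zeta)$ be its GNS triple, and put $R=\rho(\pi(T))$. The elements $1,\pi(T),\pi(T)^2$ are linearly independent, and hence so are the vectors $\zeta,R\zeta,R^2\zeta$.

Consider $T'=T\oplus(R\otimes1)$ on $H\oplus(L\otimes H)$, and define $V'\eta=0\oplus(\zeta\otimes\eta)$ for $\eta\in H$. The row operator $(V',T'V',T'^2V')$, defined on $H^3$, is bounded below. This remains true if $T'$ is slightly perturbed in norm. By Voiculescu's theorem \cite{Voi}, $T'$ is a norm limit of operators unitarily equivalent to $T$. So there is $V\in\BH$ such that $(V,TV,T^2V)\colon H^3\to H$ is bounded below.

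Composing $V$ on the right with an isometry of infinite defect, we may assume that the range of this row operator has infinite codimension. Let $Z$ be an isometry onto its orthogonal complement, and choose any isometries $v_1,\ldots,v_4$ with $\sum_iv_iv_i^*=1$. Then
\[
S=Vv_1^*+TVv_2^*+T^2Vv_3^*+Zv_4^*
\]
is invertible, and $a=S^{-1}TS$ satisfies \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
(i) $\Longrightarrow$ (ii). Condition (ii) is invariant under similarity. By Lemma \ref{lem:chain}, we may therefore assume that Lemma \ref{lem:flag} applies to $T$. Put $p_0=0$ and $p_5=1$. Every $N\in\sum_{i=1}^4p_i\BH(1-p_i)$ satisfies $Np_k=p_{k-1}Np_k$ for $k=1,\ldots,5$. Hence $N^5=0$.

(ii) $\Longrightarrow$ (iii). Write $1=TX-XT+N$ with $N^5=0$. Let $q_k$ be the projection onto $\ker N^k\ominus\ker N^{k-1}$, and put $S_r=\sum_{k=1}^5r^kq_k$ for $r>0$. Since $q_kNq_l=0$ for $k\geq l$, we have
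\[
d(S_rTS_r^{-1})\leq\|S_rNS_r^{-1}\|\to0\qquad(r\to\infty).
\]

(iii) $\Longrightarrow$ (iv). This is clear.

(iv) $\Longrightarrow$ (i). If $T$ is essentially quadratic, then every operator similar to $T$ is finite, by \cite{FH}.
\end{proof}

We can now list all the possibilities for $\Delta(T)$.

\begin{theorem}\label{thm:classification}
For $T\in\BH$, exactly one of the following holds:
\begin{itemize}
\item[(i)] $T$ is essentially quadratic, and $\Delta(T)=\{1\}$.
\item[(ii)] $T$ is similar to a finite operator but is not essentially quadratic, and $\Delta(T)=(0,1]$.
\item[(iii)] $T$ is neither similar to a finite operator nor in Anderson's class, and $\Delta(T)=(0,t)$ for some $t\in(0,1]$.
\item[(iv)] $T$ is in Anderson's class, and $\Delta(T)=\{0\}$.
\end{itemize}
All four cases occur. In (iii), every $t\in(0,1]$ occurs, and $T$ can be chosen quasinilpotent.
\end{theorem}

\begin{proof}
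The cases are mutually exclusive. If $T$ is essentially quadratic, then (i) holds by Theorem \ref{thm:inf}. If $d(T)=0$, then (iv) holds by \eqref{eq:interval}. Otherwise, \eqref{eq:interval} and Theorem \ref{thm:inf} show that $\Delta(T)$ is a subinterval of $(0,1]$ with infimum $0$. If it contains $1$, then (ii) holds. If it does not, then it has no maximum by Theorem \ref{thm:max}, and (iii) holds.

Scalar operators fall under (i). The bilateral shift is normal, hence finite, and it is not essentially quadratic, so it falls under (ii). Anderson's operator \cite{And} falls under (iv). The quasinilpotent operator given by Theorem \ref{thm:sup} satisfies $\sup\Delta(T)=t\notin\Delta(T)$, so it falls under (iii) with the prescribed value of $t$.
\end{proof}

In particular, the question in \cite[Problem~II]{MBS} has a negative answer for every operator to which it applies.

\begin{corollary}
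Let $T\in\BH$ satisfy $0<d(T)<1$. Then there is $t>d(T)$ such that every number in $(0,t)$ equals $d(STS^{-1})$ for some invertible $S$.
\end{corollary}

\begin{proof}
The operator $T$ falls under case (ii) or (iii) of Theorem \ref{thm:classification}. Take $t=\sup\Delta(T)$.
\end{proof}

\end{document}
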